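# Measuring vector quarkonium branching fractions free of continuum interference with soft photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference with the continuum biases the quarkonium branching fractions measured at $e^+e^-$ colliders, and the accepted remedy is an energy scan. However, a scan of the total cross section leaves two values of the branching fraction, and it leaves the whole interval between them if the final state has more than one amplitude. We show that soft photons carry the missing information. For final states with charged particles, the photon angular distribution at a single beam energy determines three quantities. One linear combination of them is proportional to the branching fraction and independent of the size, phase and coherence of the continuum amplitude. This relation holds at leading power in the photon energy, to all orders in soft radiation, and for any beam energy spread. An idealized analytic estimate indicates that existing peak samples could separate the two $K^+K^-$ solutions by about six standard deviations at both the $J/\psi$ and the $\psi(2S)$. For broad resonances the two solutions can give charge asymmetries of opposite sign.

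## I. INTRODUCTION

Exclusive hadronic decays of vector quarkonia test our understanding of QCD through quantities such as the ratio of $\psi(2S)$ to $J/\psi$ rates and the phase between the strong and electromagnetic amplitudes. The largest samples come from $e^+e^-$ annihilation at the resonance peak. There the decay $R\to f$ interferes with the continuum process $e^+e^-\to\gamma^*\to f$ [1].

Guo and Yuan [2] quantified the effect by the ratio $r_R^f$ of the interference term to the resonance term. They found that it reaches several percent for narrow resonances and much more for broad ones, and they recommended taking data at three or more energies. The maximum of their ratio is now assigned as a systematic uncertainty, for example 6.6% in a recent $\psi(2S)$ measurement [3]. The choice of scan energies has since been optimized for the $\psi(3770)$ and $\Upsilon(4S)$ [4].

Scans have not given unique answers. With nine energies around the $\psi(2S)$, BESIII finds [5]

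$$\mathcal B[\psi(2S)\to K^+K^-]=(7.49\pm0.41)\times10^{-5}\quad\text{or}\quad(10.94\pm0.48)\times10^{-5},$$

and it also finds two solutions for $p\bar p$ [6]. Such multiple solutions are a known property of line shapes [7]. They have been resolved with input from related channels [8], or avoided by producing the resonance in the decay of a heavier one [9].

A different handle was proposed in nuclear physics by Eisberg, Yennie and Wilkinson and by Feshbach and Yennie [10]. Photons emitted before and after a reaction interfere, and thereby compare its amplitude at two energies. DELPHI used this effect to probe the $Z$ width [11]. The associated charge asymmetry has also been used to study $C$-even pion pairs [12]. To our knowledge, it has not been used to remove the continuum from a quarkonium branching fraction.

In this paper we first determine what a scan leaves undetermined. We then derive our main result, Eq. (10), which gives the branching fraction uniquely from one channel at one beam energy. We apply it to narrow and broad resonances, and finally prove that it survives multiple soft radiation and beam energy spread.

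## II. PRODUCTION OF A HADRONIC FINAL STATE WITH AND WITHOUT A SOFT PHOTON

Near a resonance of mass $M$ and width $\Gamma$, the amplitude at center-of-mass energy $E$ is

$$a(E)=a_c+a_R\,b(E),\qquad b(E)=\frac1{\epsilon+i},\qquad \epsilon=\frac{2(E-M)}{\Gamma}.\tag{1}$$

The constant $a_R$ is fixed by the residue at the pole, and $a_c$ collects the regular terms. We take $a_c$ to be independent of $E$ until Sec. V.

Both amplitudes are functions of the spins and of the final momenta $\Phi$. Let $(a,a')=\int d\Phi\sum_{\rm spins}a^*a'$, normalized so that $\|a\|^2$ is a cross section. With $\hbar=c=1$,

$$\sigma_c=\|a_c\|^2,\qquad \sigma_R=\|a_R\|^2=\frac{12\pi\mathcal B_{ee}\mathcal B_f}{M^2},\qquad (a_c,a_R)=u+iy=\rho\sqrt{\sigma_c\sigma_R}\,e^{i\varphi}.\tag{2}$$

Here $\mathcal B_{ee}$ and $\mathcal B_f$ are the branching fractions to $e^+e^-$ and $f$. The coherence factor satisfies $0\le\rho\le1$; similar factors appear in Refs. [13]. It equals one for a final state with a single amplitude, such as $K^+K^-$. Reference [2] corresponds to $\rho=1$, and its maximal ratio is $r_R^{\max}=2\sqrt{\sigma_c/\sigma_R}$.

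The cross section is

$$\sigma(E)=\sigma_c+\frac{2u\epsilon+\sigma_R+2y}{\epsilon^2+1}.\tag{3}$$

Any number of scan points therefore determines only $\sigma_c$, $u$ and $\sigma_M\equiv\sigma(M)=\sigma_c+\sigma_R+2y$. Eliminating $y$ from the Cauchy–Schwarz inequality $u^2+y^2\le\sigma_c\sigma_R$ gives $(\sigma_R-\sigma_M-\sigma_c)^2\le4(\sigma_c\sigma_M-u^2)$, that is,

$$\sigma_-\le\sigma_R\le\sigma_+,\qquad \sigma_\pm=\sigma_M+\sigma_c\pm2\sqrt{\sigma_c\sigma_M-u^2}.\tag{4}$$

The end points have $\rho=1$ and are the two familiar solutions $a_\pm(E)$. If $f$ has at least two independent amplitudes, the vector $(a_-\cos\vartheta,\ a_+\sin\vartheta)$ gives the same line shape for every $\vartheta$, with $\sigma_R=\sigma_-\cos^2\vartheta+\sigma_+\sin^2\vartheta$. The whole interval is then allowed.

Now add a photon of energy $\omega$, direction $\mathbf n$ and linear polarization $\mathbf e$. Emission from a beam particle lowers the annihilation energy to $E-\omega$. Emission from an outgoing hadron leaves it at $E$, and the neutral intermediate state does not radiate. The soft-photon amplitude is thus [10,14]

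$$a_\gamma=\frac{\sqrt{4\pi\alpha}}{\omega}\,\mathbf e\cdot\big[\mathbf j_I\,a(E-\omega)+\mathbf j_F\,a(E)\big],\tag{5}$$

$$\mathbf j_I=-\sum_{\rm in}\frac{Q_i\mathbf v_{i\perp}}{1-\mathbf n\cdot\mathbf v_i},\qquad \mathbf j_F=\sum_{\rm out}\frac{Q_i\mathbf v_{i\perp}}{1-\mathbf n\cdot\mathbf v_i}.\tag{6}$$

Here $Q_i$ and $\mathbf v_i$ are the charges and velocities, and $\perp$ means transverse to $\mathbf n$.

Equation (5) involves no expansion in $\omega/\Gamma$. Its corrections are of relative order $\omega/\Lambda$, where $\Lambda$ is the smallest other hadronic scale, such as the distance to another pole or the width of an intermediate state. "Leading power" below means that these corrections are dropped.

Squaring and summing over polarizations and spins gives

$$\frac{d\sigma_\gamma}{d\omega\,d\Omega\,d\Phi}=\frac{\alpha}{4\pi^2\omega}\left[\mathbf j_F^2\,\frac{dT_0}{d\Phi}+\mathbf j_I^2\,\frac{dT_1}{d\Phi}+2\,\mathbf j_I\!\cdot\mathbf j_F\,\frac{dX}{d\Phi}\right].\tag{7}$$

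The three densities do not depend on $\mathbf n$, and their integrals are

$$T_0=\sigma(E),\qquad T_1=\sigma(E-\omega),\qquad X={\rm Re}\,\big(a(E-\omega),\,a(E)\big).\tag{8}$$

All three are measurable if $f$ contains charged particles. To see this, neglect the electron mass and let $\mathbf n$ approach the beam at polar angle $\theta$. Then $|\mathbf j_I|\simeq2/\theta$, and the direction of $\mathbf j_I$ rotates with the azimuth. Meanwhile $\mathbf j_F$ tends to a constant vector, which is nonzero except for event orientations of measure zero.

The functions $\mathbf j_I^2$, $\mathbf j_I\cdot\mathbf j_F$ and $\mathbf j_F^2$ therefore scale as $\theta^{-2}$, $\theta^{-1}$ and $\theta^0$, and are linearly independent. Being analytic in $\mathbf n$ away from the beam axis, they are independent on any open patch of the acceptance. Their Gram matrix on that patch is invertible, so three angular moments of Eq. (7) determine the three densities.

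The combination we need is the squared norm of the difference of the two amplitudes, in which $a_c$ cancels:

$$T_0+T_1-2X=\|a(E)-a(E-\omega)\|^2=\sigma_R\,|b(E)-b(E-\omega)|^2.\tag{9}$$

Hence

$$\boxed{\ \mathcal B_f=\frac{M^2}{12\pi\mathcal B_{ee}}\;\frac{T_0+T_1-2X}{D},\qquad D=|b(E)-b(E-\omega)|^2.\ }\tag{10}$$

The denominator equals $(2\omega/\Gamma)^2|b(E)\,b(E-\omega)|^2$ and never vanishes. At $E=M$ it is $4\omega^2/(4\omega^2+\Gamma^2)$.

Equation (10) contains none of $\sigma_c$, $\varphi$ and $\rho$. It is linear in the measured rates, so there is no second solution. Its numerator and denominator may each be averaged over a window in $\omega$. The same algebra holds at fixed $\Phi$ and gives the pure resonance distribution over phase space.

The two scan solutions have the same $T_0$ and $T_1$, but they predict different values of $X$:

$$X_--X_+=\tfrac12D\,(\sigma_+-\sigma_-).\tag{11}$$

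## III. NARROW RESONANCES

For $\sigma_c\ll\sigma_R$, the relative half-width of the interval (4) is $r_R^{\max}\sqrt{1-\rho^2\cos^2\varphi}$. The measured phases are close to $\pm90^\circ$ [5,6]. Nearly all of the uncertainty identified in Ref. [2] therefore survives even a perfect scan.

On the peak and for $\omega\gg\Gamma$, the amplitude $a(E-\omega)$ tends to $a_c$, so that

$$X\to\sigma_c+\tfrac12\sigma_{\rm int},\qquad \sigma_{\rm int}=2\,{\rm Re}\,[(a_c,a_R)\,b(E)].\tag{12}$$

Thus $X$ measures the interference term itself, including its sign.

For a pair $h^+h^-$, charge conjugation isolates $X$. The pair is $C$-odd when the photon comes from the beams and $C$-even when it comes from the hadronic side. Each squared amplitude is therefore even under exchange of the $h^\pm$ momenta, and only the cross term is odd [12]. This remains true beyond the soft limit. The large rate of radiative resonance decays, including cascades such as $\psi(2S)\to\gamma\chi_{cJ}$, cannot by itself fake an asymmetry.

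We now calculate the statistical error for a pair of ultrarelativistic pseudoscalar mesons. Let $\mathbf z$ and $\mathbf p$ be unit vectors along the $e^+$ and the $h^+$. Write $c_1=\mathbf n\cdot\mathbf z$, $c_2=\mathbf n\cdot\mathbf p$ and $s_i^2=1-c_i^2$, and let $\xi$ be the angle between $\mathbf z_\perp$ and $\mathbf p_\perp$. Equation (6) gives $\mathbf j_I=-2\mathbf z_\perp/s_1^2$ and $\mathbf j_F=2\mathbf p_\perp/s_2^2$.

Assign to each photon with $\omega_1<\omega<\omega_2$ the charge-odd weight $g=-\mathbf z_\perp\cdot\mathbf p_\perp$. Then

$$2g\,\mathbf j_I\!\cdot\mathbf j_F=8\cos^2\xi,\qquad g^2\mathbf j_I^2=4s_2^2\cos^2\xi,\qquad g^2\mathbf j_F^2=4s_1^2\cos^2\xi.\tag{13}$$

Angular averages are taken over uniform $c_1,c_2,\xi$ with the meson distribution $\frac32[1-(\mathbf z\cdot\mathbf p)^2]$, where $\mathbf z\cdot\mathbf p=c_1c_2+s_1s_2\cos\xi$. The term odd in $c_1$ drops out, leaving

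$$\overline{\cos^2\xi}=\tfrac32\left(\tfrac12-\tfrac1{18}-\tfrac16\right)=\tfrac5{12},\qquad \overline{s_i^2\cos^2\xi}=\tfrac32\left(\tfrac13-\tfrac1{45}-\tfrac2{15}\right)=\tfrac4{15}.\tag{14}$$

Let $\mathcal L$ be the integrated luminosity times a uniform efficiency, and let $\ell=\ln(\omega_2/\omega_1)$. By Eq. (7), to first order in $\alpha$, the sum of the weights has mean $\frac{10}3(\alpha/\pi)\ell\mathcal LX$ and Poisson variance $\frac{16}{15}(\alpha/\pi)\ell\mathcal L(T_0+T_1)$. It therefore measures the window average of $X$ with variance

$$(\delta X)^2=\frac{12\pi}{125\,\alpha}\,\frac{T_0+T_1}{\ell\,\mathcal L}.\tag{15}$$

When the resonance dominates the peak yield $N=\mathcal LT_0$, the resulting error on the branching fraction is

$$\frac{\delta\mathcal B_f}{\mathcal B_f}\simeq\frac{2\,\delta X}{T_0}\simeq\frac{12.9}{\sqrt{\ell N}}.\tag{16}$$

We have neglected the errors on $T_0$ and $T_1$. The first is the ordinary peak cross section. The second is small, and in practice is best taken from existing off-peak data.

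Table I applies Eq. (16) to $K^+K^-$ with samples of the size collected by BESIII. In both cases the two solutions are about six standard deviations apart. These are idealized estimates that omit backgrounds, the kaon mass and nonuniform acceptance. The $J/\psi$ channel would provide a closure test, because its branching fraction is known without interference from $\psi(2S)\to\pi^+\pi^-J/\psi$ [9].

**TABLE I.** Statistical error from Eq. (16) for $R\to K^+K^-$, assuming a 30% efficiency and $25<\omega<50$ MeV.

| $R$ | Resonance events | $\mathcal B_f$ used | $N$ | $\delta\mathcal B_f/\mathcal B_f$ | Gap between solutions |
|---|---|---|---|---|---|
| $J/\psi$ | $10^{10}$ | $3\times10^{-4}$ | $9\times10^5$ | 1.6% | 10% [15] |
| $\psi(2S)$ | $2.7\times10^9$ | $9\times10^{-5}$ | $7\times10^4$ | 6% | 37% [5] |

## IV. BROAD RESONANCES

At the $\psi(3770)$ and $\Upsilon(4S)$, light-hadron cross sections usually deviate little from the continuum. Consider the limit of an exactly flat line shape, $u=0$ and $\sigma_M=\sigma_c$. Equation (4) still allows $\sigma_-=0$ and $\sigma_+=4\sigma_c$. The second solution is $a(E)=a_c(\epsilon-i)/(\epsilon+i)$, in which the resonance changes only the phase.

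At $E=M$, Eq. (9) gives for these two solutions

$$X_-=\sigma_c,\qquad X_+=-\sigma_c\,\frac{4\omega^2-\Gamma^2}{4\omega^2+\Gamma^2}.\tag{17}$$

For $\omega>\Gamma/2$ they have charge asymmetries of opposite sign, although their cross sections agree at every energy.

With $T_0=T_1=\sigma_c$ known, Eq. (15) gives $\delta\sigma_R/\sigma_c\simeq18/(D\sqrt{\ell N})$. As an example, take a meson pair with $\sigma_c=3$ pb at the $\psi(3770)$, for which $12\pi\mathcal B_{ee}/M^2=9.9$ nb [2]. A flat scan of any precision cannot distinguish $\mathcal B_f=0$ from $\mathcal B_f=1.2\times10^{-3}$.

With $20\ {\rm fb}^{-1}$ on the peak and the assumptions of Table I, one has $N=1.8\times10^4$. For $\Gamma=27$ MeV, $D$ lies between 0.77 and 0.93 over the photon window. Even if radiative corrections lowered $D$ to 0.5, the error would be $\delta\mathcal B_f\simeq1\times10^{-4}$, one twelfth of the gap. When the true branching fraction is below this error, the photons select the solution and a scan supplies its precise value.

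The example used in Ref. [2] is $\psi(3770)\to\Lambda\bar\Lambda$, whose line shape gives $\mathcal B_f=2.4\times10^{-5}$ or $1.44\times10^{-4}$ [16]. This channel has two helicity amplitudes, so by Sec. II its total cross section allows every intermediate value as well. Equation (10) cannot be used here, because $\mathbf j_F=0$.

Spin can take the place of the photon in this case, in the spirit of partial-wave treatments of such ambiguities [17]. The hyperon decay distributions measure the ratio and relative phase of the two amplitudes [18]. Together with the rate, they give the $2\times2$ matrix

$$aa^\dagger=a_ca_c^\dagger+\frac{\epsilon\,\mathsf U+\mathsf V}{\epsilon^2+1},\tag{18}$$

where $\mathsf U=a_Ra_c^\dagger+a_ca_R^\dagger$ and $\mathsf V=a_Ra_R^\dagger-ia_Ra_c^\dagger+ia_ca_R^\dagger$. Three energies determine $a_ca_c^\dagger$, $\mathsf U$ and $\mathsf V$.

Let $w$ be a unit vector orthogonal to $a_c$. Then $w^\dagger\mathsf Ua_c=(w^\dagger a_R)\,\sigma_c$ and $w^\dagger\mathsf Va_c=(w^\dagger a_R)(u-iy-i\sigma_c)$. Since ${\rm tr}\,\mathsf V=\sigma_R+2y$,

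$$\sigma_R={\rm tr}\,\mathsf V+2\sigma_c\left[1+{\rm Im}\,\frac{w^\dagger\mathsf Va_c}{w^\dagger\mathsf Ua_c}\right].\tag{19}$$

This fixes $\mathcal B_f$ uniquely unless $a_R$ is parallel to $a_c$.

## V. ADDITIONAL EXPERIMENTAL EFFECTS

Multiple radiation and beam energy spread strongly distort a narrow line shape. We now show that, at leading power, they change only the value of $D$ in Eq. (10).

We use the standard factorization of soft radiation around a neutral resonance [19]. The incoming and outgoing charges act as two separately conserved classical currents. The hard amplitude is evaluated at the collision energy minus the energy emitted by the incoming current.

To write this as an operator statement, let $d_k$ annihilate a photon in mode $k$, with energy between an infrared regulator and a cutoff $\omega_{\max}$. Let $\mathcal H=\int\omega\,d_k^\dagger d_k$, where the integral includes the polarization sum, and define

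$$J_{I,F}(k)=\frac{\sqrt\alpha\;\mathbf e\cdot\mathbf j_{I,F}}{2\pi\,\omega^{3/2}},\qquad S_{I,F}=\exp\int J_{I,F}(k)\,(d_k^\dagger-d_k).$$

At collision energy $W'$, the photon state accompanying $f$ is, up to an overall Coulomb phase,

$$|\Psi\rangle=S_F\;a(W'-\mathcal H)\;S_I|0\rangle.\tag{20}$$

Its one-photon component at lowest order is Eq. (5). Its no-photon component at order $\alpha$ is

$$\Big[1-\tfrac12\int(J_I^2+J_F^2)\Big]a(W')-\int J_IJ_F\,a(W'-\omega),$$

which displays the soft vertex and box corrections. Modes above $\omega_{\max}\gg\Gamma$ supply the usual radiative factors in $a_c$ and $a_R$.

The operators obey $d_kS_{I,F}=S_{I,F}(d_k+J_{I,F})$ and $d_k\,h(\mathcal H)=h(\mathcal H+\omega)\,d_k$ for any function $h$. Therefore

$$d_k|\Psi\rangle=S_F\big[J_I\,a(W'-\mathcal H-\omega)+J_F\,a(W'-\mathcal H)\big]S_I|0\rangle.\tag{21}$$

The observed cross section is the squared norm of Eq. (20). The photon spectrum, summed over any number of further soft photons, is the squared norm of Eq. (21). The unitary operator $S_F$ drops out of both. For the cross section, this is the known inclusive cancellation of initial–final interference [20].

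What remains in each case is the expectation value of a function of $\mathcal H$ in the state $S_I|0\rangle$. The distribution $P(x)$ of $\mathcal H$ in this state is that of the energy lost by the beams. It is the soft part of the usual radiator function [21], and it stays finite as the regulator is removed. For a beam profile $G$ and nominal energy $W$, define

$$\langle h\rangle_W=\int dW'\,G(W'-W)\int dx\,P(x)\,h(W'-x).\tag{22}$$

Then $\sigma_{\rm obs}(W)=\langle\sigma\rangle_W$. This depends on the same three parameters as Eq. (3), so the interval (4) is unchanged. Equation (7) keeps its form, with

$$T_0=\sigma_{\rm obs}(W),\qquad T_1=\sigma_{\rm obs}(W-\omega),\qquad X=\big\langle{\rm Re}\,(a(E-\omega),a(E))\big\rangle_W.\tag{23}$$

The same average acts on all three terms. Averaging Eq. (9) therefore proves Eq. (10) with $D=\langle|b(E)-b(E-\omega)|^2\rangle_W>0$. The only requirement on the event selection is that it accept the additional soft photons.

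No new integrals are needed to evaluate $D$. Write $Z_0=\langle b\rangle_W=H_0-iK_0$ and $Z_1=\langle b\rangle_{W-\omega}=H_1-iK_1$. These are the dispersive and absorptive profiles already used in line-shape fits [22]. The identities

$$|b|^2=-{\rm Im}\,b,\qquad b(E)\,b^*(E-\omega)=\frac{b^*(E-\omega)-b(E)}{2\omega/\Gamma+2i}$$

give

$$D=\frac{\omega^2(K_0+K_1)+\omega\Gamma\,(H_0-H_1)}{\omega^2+\Gamma^2}.\tag{24}$$

Two kinds of power correction remain. The first comes from the slope of the continuum. Replace $a_c$ by $a_c+(E-M)a_c'$ and set $\eta=\omega\|a_c'\|/\|a_c\|$. The difference of amplitudes in Eq. (9) gains the term $\omega a_c'$, so the average of that equation gains

$$2\omega\,{\rm Re}\big[(a_c',a_R)(Z_0-Z_1)\big]+\omega^2\|a_c'\|^2.$$

By the Cauchy–Schwarz inequality, the resulting bias obeys

$$\frac{|\Delta\mathcal B_f|}{\mathcal B_f}\le\eta\,r_R^{\max}\,\frac{|Z_0-Z_1|}{D}+\frac{\eta^2\sigma_c}{\sigma_RD}.\tag{25}$$

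Near the peak of a narrow resonance, where $H_0\simeq0$, the ratio $|Z_0-Z_1|/D$ is close to one for $\omega$ well above the width and the energy spread. The bound of Ref. [2] is then multiplied by $\eta$. For $\sigma_c\propto E^{-2n}$ with constant phase, $\eta=n\omega/M$. Taking $n=3$, $\omega=50$ MeV and $r_R^{\max}\simeq0.2$ for $\psi(2S)\to K^+K^-$ gives a bias below 1%, even if the slope is not corrected for.

The second kind consists of recoil and structure-dependent emission, which we have not calculated. For $h^+h^-$, the symmetry argument of Sec. III shows that they enter $X$ only through interference with the off-resonance amplitude $a(E-\omega)$. By power counting they are then of order $\omega/\Lambda$ relative to the continuum and interference terms, rather than to the full resonance yield. Equation (10) must give the same result at every $\omega$, which provides a check on them in data.

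A real analysis should include nearby poles explicitly. These are the $\gamma\chi_{cJ}$ lines above about 128 MeV for $\psi(2S)$ data, and the $\psi(2S)$ itself for $\psi(3770)$ data. Multibody channels with narrow intermediate states have small $\Lambda$ and are less suitable than charged pairs.

## VI. SUMMARY

A scan of the total cross section determines a quarkonium branching fraction only up to the two values, or the interval, in Eq. (4). For final states with charged particles, the interference between initial- and final-state radiation supplies the missing quantity. Equations (10) and (24) then give a unique branching fraction at a single beam energy, for any size, phase and coherence of the continuum. The result holds at leading power in the photon energy and includes soft radiation to all orders and the beam energy spread.

Neutral hyperon pairs can instead be treated with Eq. (19). Neutral final states with a single amplitude, such as $K_SK_L$, remain ambiguous.

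The method uses peak samples that have already been recorded. A natural first application is $\psi(2S)\to K^+K^-$, where the two published solutions differ by 37% and the estimated statistical error is about 6%. The achievable precision will have to be established by a detector-level study.
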